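\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ex}{ex}

\title[Sharp degree bounds for split models]{Sharp degree bounds in every dimension for split discrete models with maximum likelihood degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

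\begin{abstract}
We consider discrete statistical models with maximum likelihood degree one that are parametrized by products of real linear polynomials. For every dimension $r$ and codimension $c$, we show that the largest possible degree of the maximum likelihood estimator is
\[
\min\{2c+r,\ 4c+\lfloor r/4\rfloor+\lceil r/4\rceil,\ 8c+1\}.
\]
For curves in the simplex $\Delta_n$ this is the bound $2n-1$ conjectured by Bik and Marigliano. We classify the models that attain $2c+r$, and we bound the degree of the model itself in terms of its codimension alone.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Write $\Delta_n\subseteq\RR^{n+1}$ for the simplex of probability distributions on the states $0,\dots,n$. Given a statistical model $\M\subseteq\Delta_n$ and positive data $u=(u_0,\dots,u_n)$, the \emph{maximum likelihood (ML) estimate} $\Phi_\M(u)$ is the point of $\M$ at which $\sum_\nu u_\nu\log p_\nu$ is largest. If $\M$ has ML degree one, the coordinates of $\Phi_\M$ are rational functions of $u$. The degree of their least common denominator, denoted by $\deg(\Phi_\M)$, measures the size of this closed formula. We ask how large it can be.

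\begin{example}\label{ex:cycle}
Arrange three biased coins in a cycle and toss them. Either all show heads, or all show tails, or exactly one of them shows heads and is followed by tails. These five events define a model $\M_\circ\subseteq\Delta_4$ with parametrization
\[
p(t)=\bigl(t_1t_2t_3,\ (1-t_1)(1-t_2)(1-t_3),\ t_1(1-t_2),\ t_2(1-t_3),\ t_3(1-t_1)\bigr).
\]
With $u_+=\sum_\nu u_\nu$, the likelihood is largest at
\[
t_1=\frac{u_0+u_2}{u_+-u_3},\qquad t_2=\frac{u_0+u_3}{u_+-u_4},\qquad t_3=\frac{u_0+u_4}{u_+-u_2}.
\]
So $\M_\circ$ has dimension three and codimension one, and its estimator has degree three.
\end{example}

Huh~\cite{Huh} and Duarte, Marigliano and Sturmfels~\cite{DMS} described the shape of rational ML estimators, and the latter asked for degree bounds that depend only on $n$. Bik and Marigliano studied parametrized curves of ML degree one, whose coordinates take the form $w_\nu t^{i_\nu}(1-t)^{j_\nu}$. They proved $\deg(\M)\le 2n-1$ for $n\le4$ \cite[Theorem~1.2]{BM} and conjectured it for all $n$. Am\'endola, Nguyen and Oldekop~\cite{ANO} settled the conjecture by linking it to a theorem of D'Angelo, Kos and Riehl~\cite{DKR} on monomial maps between spheres, and they name higher dimensions as an open problem. For monomials in the coordinates of a single simplex, the sharp bound on the degree of the parametrization is due to Lebl and Peters~\cite{LP2}.

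We call a model \emph{split} if it is parametrized by products of real linear polynomials. As in~\cite{BM,CHKS}, its ML degree counts critical points in parameter space. The split models of ML degree one include all staged tree models, and hence all discrete Bayesian networks and decomposable graphical models. In dimension one they are exactly the curves above, and there $\deg(\Phi_\M)=\deg(\M)$. Our main theorem answers the question for this class in every dimension and codimension.

\begin{theorem}\label{thm:main}
Let $\M\subseteq\Delta_n$ be a split model with ML degree one, of dimension $r\ge1$ and codimension $c=n-r$. Then
\[
\deg(\Phi_\M)\le D(c,r):=\min\bigl\{2c+r,\ \ 4c+\lfloor r/4\rfloor+\lceil r/4\rceil,\ \ 8c+1\bigr\}.
\]
For all $c\ge0$ and $r\ge1$ there is such a model with $\deg(\Phi_\M)=D(c,r)$.
\end{theorem}

The first term equals $2n-r$, and it is the minimum for $r\le4c+1$. So the bound $2n-1$ holds in all dimensions, and each further parameter improves it. Call a split curve of ML degree one in $\Delta_n$ \emph{sharp} if its degree is $2n-1$. The models that attain $2n-r$ arise by performing sharp curves one after another, along a tree (Definition~\ref{def:tree}).

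\begin{theorem}\label{thm:equality}
A model as in Theorem~\ref{thm:main} satisfies $\deg(\Phi_\M)=2n-r$ if and only if it is a tree of sharp curves in which no two curves of degree one are adjacent.
\end{theorem}

We also obtain bounds on the degree of $\M$ as a variety. One of them does not involve the number of states.

\begin{corollary}\label{cor:variety}
A model as in Theorem~\ref{thm:main} satisfies $\deg(\M)\le\min\{(2n-r)^r,\ (8c+2)^c\}$.
\end{corollary}

The word `split' cannot be removed from Theorem~\ref{thm:main}, as Example~\ref{ex:cayley} shows. We leave open whether a slightly larger bound holds for every model with a rational estimator.

The proof begins by rewriting $\M$ in terms of $r$ coins, each of which may be tossed several times. Applying the bound for curves to each coin would only give $r(2n-1)$. A theorem of Lovitz and Petrov on product tensors shows that the coins have to share the available states, and this gives $2n-r$. The same theorem shows that, after at most $2c$ coins are set aside, the others are nested like the vertices of a tree. Along this tree, most linear factors of the estimator cancel.

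\subsection*{Outline}
After the Preliminaries, Section~\ref{sec:coins} passes from split models to coins. Section~\ref{sec:sharp} proves a rigidity property of sharp curves. Sections~\ref{sec:many} and~\ref{sec:upper} prove the upper bound in Theorem~\ref{thm:main} and Corollary~\ref{cor:variety}. Section~\ref{sec:trees} constructs the extremal models and proves Theorem~\ref{thm:equality}. Section~\ref{sec:discussion} treats partitions of the cube and models that are not split.

\section*{Preliminaries}

By the \emph{monomial} at $(i,j)\in\ZZ_{\ge0}^2$ we mean the polynomial $t^i(1-t)^j$. The points with $i+j=k$ form the $k$th \emph{diagonal}. The monomials on one diagonal are linearly independent. We borrow the following language from the chipsplitting games of~\cite{BM}.

\begin{definition}
An \emph{outcome} is a nonzero, finitely supported family $w=(w_{i,j})$ of real numbers with $\sum_{i,j}w_{i,j}t^i(1-t)^j=0$.
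\begin{enumerate}
\item Its \emph{degree} is $\max(i+j)$ and its \emph{size} is $\max(i+j)-\min i-\min j$, where $(i,j)$ runs over the support.
\item It is \emph{indecomposable} if no nonempty proper subset of its nonzero terms sums to zero.
\item It is \emph{valid} if $w_{0,0}=-1$ and all other entries are nonnegative.
\item It is \emph{sharp} if it is valid, has $n+1$ positive entries, and has degree $2n-1$.
\end{enumerate}
\end{definition}

A valid outcome is indecomposable, because monomials are positive on $(0,1)$, and its size equals its degree. The positive terms of a sharp outcome are the coordinates of a sharp curve. Sharp curves exist for every $n\ge1$; see \cite{DKR} or \cite[Section~8]{BM}. The first two are the \emph{line} $(t,1-t)$ and the \emph{cubic} $(t^3,3t(1-t),(1-t)^3)$.

A finite family of nonzero vectors is \emph{connected} if it cannot be divided into two nonempty subfamilies whose spans meet only in zero. We use the splitting theorem of Lovitz and Petrov.

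\begin{theorem}[{\cite[Theorem~4]{LoP}}]\label{thm:LoP}
Let $(x_{a,1}\otimes\dots\otimes x_{a,s})_a$ be a connected family of product tensors, and let $W_h$ be the span of the $h$th factors $x_{a,h}$. Then the family spans a space of dimension at least $1+\sum_{h=1}^s(\dim W_h-1)$.
\end{theorem}

\section{Coin models}\label{sec:coins}

In this section we extend the normal form of \cite[Proposition~2.2]{BM} to split models of any dimension.

\begin{definition}
Let $p_0,\dots,p_n\in\RR[\theta_1,\dots,\theta_r]$ be nonzero products of real polynomials of degree at most one, with $\sum_\nu p_\nu=1$. Let $\mathcal A$ be the arrangement of hyperplanes on which some $p_\nu$ vanishes, and let $\Theta$ be an open region of $\mathcal A$ on which all $p_\nu$ are positive. The closure of $p(\Theta)$ is a \emph{split model}. Its \emph{ML degree} is the number of complex critical points of $\ell_u=\sum_\nu u_\nu\log p_\nu$ outside $\mathcal A$, for general $u$.
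\end{definition}

\begin{definition}
A \emph{coin model} is the image of a map $p\colon[0,1]^r\to\Delta_n$ of the form
\[
p_\nu(t)=w_\nu\prod_{k=1}^r m_{\nu k},\qquad m_{\nu k}=t_k^{i_{\nu k}}(1-t_k)^{j_{\nu k}},
\]
with $w_\nu>0$ and $i_{\nu k},j_{\nu k}\in\ZZ_{\ge0}$. The indices $k$ are its \emph{coins}. The \emph{degree} of the coin $k$ is $d_k=\max_\nu(i_{\nu k}+j_{\nu k})$, and we require $d_k\ge1$. A coin of degree one is \emph{linear}.
\end{definition}

To each coin we attach the linear forms
\[
I_k=\sum_\nu i_{\nu k}u_\nu,\qquad J_k=\sum_\nu j_{\nu k}u_\nu,\qquad N_k=I_k+J_k.
\]

\begin{lemma}\label{lem:mle}
A coin model with $r$ coins is split and has dimension $r$ and ML degree one. The forms $I_k$ and $J_k$ are linearly independent, and
\begin{equation}\label{eq:mle}
\Phi_\M(u)_\nu=w_\nu\prod_{k=1}^r\Bigl(\frac{I_k}{N_k}\Bigr)^{i_{\nu k}}\Bigl(\frac{J_k}{N_k}\Bigr)^{j_{\nu k}}.
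\end{equation}
In particular $\deg(\Phi_\M)\le d_1+\dots+d_r$. If $r=1$, then $\deg(\Phi_\M)=d_1=\deg(\M)$.
\end{lemma}
\begin{proof}
Up to a constant, $\ell_u=\sum_k(I_k\log t_k+J_k\log(1-t_k))$. The critical equations are $I_k=t_kN_k$. Differentiating $\sum_\nu p_\nu=1$ shows that every $t\in(0,1)^r$ solves them for $u=p(t)$. Hence $(I_k/N_k)_k$ is a rational left inverse of $p$. This gives the dimension and the independence of $I_k$ and $J_k$. For general $u$ the only critical point is $t_k=I_k/N_k$, and for positive $u$ it is the maximum. This proves~\eqref{eq:mle}. For $r=1$ nothing cancels in~\eqref{eq:mle}, and $p$ is a birational parametrization of degree $d_1$.
\end{proof}

For the converse we use two classical results. Suppose the linear parts of the affine functions $l_1,\dots,l_m$ span the dual of $\RR^r$. By Zaslavsky~\cite{Zas}, the number of bounded regions of their arrangement is the beta invariant of the matroid of $1,l_1,\dots,l_m$. By Brylawski~\cite{Bry}, a matroid with at least two elements has beta invariant one if and only if it arises from two parallel elements by series and parallel extensions.

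\begin{proposition}\label{prop:normal}
Every split model with $r$ parameters and ML degree one is a coin model with $r$ coins.
\end{proposition}
\begin{proof}
Let $l_1,\dots,l_m$ define the hyperplanes of $\mathcal A$. Their linear parts span, since otherwise no critical point would be isolated. So $\ell_u$ is strictly concave on $\Theta$ for positive $u$, and each $\theta\in\Theta$ is the only critical point in $\Theta$ for $u=p(\theta)$. In particular, $p$ is injective on $\Theta$. Thus $\Theta$ contains no ray, because the bounded polynomials $p_\nu$ would be constant on it, and so $\Theta$ is bounded. For positive $u$ every bounded region contains a critical point. Hence $\Theta$ is the only bounded region, and $1,l_1,\dots,l_m$ is a series-parallel configuration.

Consider any series-parallel configuration that spans a real vector space $E$ of dimension $r+1$. We claim that the field of ratios of elements of $E$ has generators $t_1,\dots,t_r$ such that each ratio of two members of the configuration is a constant times a Laurent monomial in the $t_k$ and $1-t_k$. This is clear for $r=0$ and is unaffected by parallel extensions. After a series extension with series pair $e,f$, the other members span a hyperplane $E'$ containing neither $e$ nor $f$. Choose $0\ne g=\alpha e+\beta f\in E'$, so that $\alpha\beta\ne0$. Together with $g$, the other members represent the contraction by $f$. Apply induction to them and put $t_r=\alpha e/g$. Then $1-t_r=\beta f/g$, and the claim follows.

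Take a general point of $\Theta$. After replacing $t_k$ by $1/t_k$ or $1/(1-t_k)$ where necessary, all $t_k$ lie in $(0,1)$ at this point. Then $p_\nu=w_\nu\prod_kt_k^{i_{\nu k}}(1-t_k)^{j_{\nu k}}$ with $w_\nu>0$ and integer exponents. These functions are positive on $(0,1)^r$ and sum to one, so they are bounded and the exponents are nonnegative. Each $t_k$ occurs because $p$ is injective.

The $l_h$ and the auxiliary functions $g$ are multiples of Laurent monomials, so $t\mapsto\theta$ is an open embedding of $(0,1)^r$ into $\Theta$. It is onto: for $\theta\in\Theta$ and $u=p(\theta)$, the critical point $(I_k/N_k)_k$ has to map to $\theta$. So both parametrizations define the same model.
\end{proof}

From now on we work with coin models.

\section{Sharp outcomes}\label{sec:sharp}

In this section we show that the span of a sharp curve contains no monomials besides the obvious ones. Our tool is a count of sign changes. Related counts appear in~\cite{Ave,LP1,LP2}.

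For $g=(g_0,\dots,g_k)\in\RR^{k+1}$, let $\var(g)$ be the largest number of sign changes that can be produced by replacing the zero entries with nonzero ones. \emph{Splitting} $g$ gives
\[
g^+=(g_0,\ g_0+g_1,\ \dots,\ g_{k-1}+g_k,\ g_k).
\]
If $g$ lists the coefficients of consecutive monomials on a diagonal, then $g^+$ represents the same polynomial on the next diagonal.

\begin{lemma}\label{lem:var}
Let $g\in\RR^{k+1}$.
\begin{enumerate}
\item If $g\ne0$, then $\var(g^+)\le\var(g)$.
\item If $g$ has exactly two nonzero entries, then $\var(g)\ge k-1$.
\item Changing $e+1$ consecutive entries raises $\var(g)$ by at most $e+2$. Changing only the first or only the last entry raises it by at most one.
\item A concatenation satisfies $\var(g,h)\le\var(g)+\var(h)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the number of sign changes among the nonzero coefficients of $\sum_ig_i(-z)^i$. Then $\var(g)=k-v$, which gives (b). Splitting multiplies this polynomial by $1-z$. By the lemma behind Descartes' rule of signs, this raises $v$ by at least one, which gives (a). For (c) and (d), count the affected pairs of neighbouring entries.
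\end{proof}

The next bound is due to D'Angelo, Kos and Riehl~\cite{DKR} for valid outcomes and to Lebl and Peters~\cite{LP1} in general. We include a proof because we need its mechanism afterwards.

\begin{proposition}\label{prop:size}
An indecomposable outcome of size $e$ with $N$ support points satisfies $e\le2N-5$. In particular, a valid outcome with $n+1$ positive entries has degree at most $2n-1$.
\end{proposition}
\begin{proof}
Let $d$ be the degree of the outcome $w$. We sweep through the diagonals $0,\dots,d$, keeping a vector on the current diagonal and a set of marked positions outside which it vanishes. Initially nothing is marked. On each diagonal we \emph{insert} the support points one at a time, in any order: we add $w_{i,j}$ at position $i$ and mark that position. Unless we are on diagonal $d$, we then split the vector, and each marked position $i$ marks the positions $i$ and $i+1$ of the next diagonal.

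A \emph{run} is a maximal interval of marked positions. Put
\[
W=\sum_{\text{runs }g}\bigl(\var(g)+2\bigr).
\]
By Lemma~\ref{lem:var}(d), joining two adjacent runs lowers $W$. An insertion either changes one entry of a run or creates a run of length one, which may then be joined to its neighbours. So it raises $W$ by at most two. Each run represents the sum of the terms that were inserted into it or its predecessors. At the time of a splitting this is a nonempty proper subsum, so the run is nonzero. Distinct runs split into disjoint intervals. By Lemma~\ref{lem:var}(a), splitting does not raise $W$.

At the end the vector represents the zero polynomial, so it is zero. By indecomposability there is then a single run. It extends from $\min i$ to $d-\min j$, so it has length $e+1$. Diagonal $d$ contains at least two support points, since the coefficient of $t^d$ vanishes. Just before the last two insertions, the vector is nonzero exactly at their positions, which are therefore already marked. At that moment Lemma~\ref{lem:var}(b) gives
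\begin{equation}\label{eq:sweep}
e+1\le W\le2(N-2).\qedhere
\end{equation}
\end{proof}

A \emph{triangle of size $e$} is a set of the form $\{(i,j)\mid i\ge a,\ j\ge b,\ i+j\le a+b+e\}$. For an outcome of degree $d$, call $(i,j)$ \emph{interior} if $i,j\ge1$ and $i+j\le d-1$. Part (a) of the next lemma is a known property of sharp polynomials; see~\cite{ANO,LL}.

\begin{lemma}\label{lem:density}
Let $w$ be a sharp outcome of degree $d$.
\begin{enumerate}
\item The support of $w$ consists of the corners $(0,0)$, $(d,0)$, $(0,d)$ and of interior points.
\item If a triangle of size $e$ consists of interior points and contains $m$ support points, then $2m\le e+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=2n-1$. The sweep starts at the origin, so the whole diagonal is always a single run. Both ends of~\eqref{eq:sweep} equal $2n$, and so each of the first $n$ insertions raises $W$ by exactly two.

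(a) By Lemma~\ref{lem:var}(c), none of these $n$ points lies on an axis, apart from the origin. Evaluating at $t=0$ and $t=1$ shows that each axis contains a further support point. These must be the last two points inserted, so they are $(d,0)$ and $(0,d)$. The order of insertion was arbitrary, so diagonal $d$ contains no third support point.

(b) Modify the sweep by skipping the $m$ points. On reaching the top diagonal of the triangle, add the sum of their terms, rewritten on that diagonal, in a single step. This changes at most $e+1$ consecutive entries. Every vector that we split still represents a nonempty proper subsum. So~\eqref{eq:sweep} becomes $2n\le2(n-m)+e+2$.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $S$ be the support of a sharp outcome. The span of the monomials in $S$ contains no other monomial.
\end{proposition}
\begin{proof}
Let $d$ be the degree, and suppose that the monomial at $\mu\notin S$ lies in the span. It has degree at most $d$, and it is a linear combination of the monomials in $S\setminus\{(0,0)\}$. A shortest such combination gives an indecomposable outcome $w'$ whose support contains $\mu$, avoids the origin, and is otherwise contained in $S$.

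None of the three sides $i=0$, $j=0$ and $i+j=d$ contains exactly one support point of $w'$. This follows by looking at $t=0$, at $t=1$ and at the coefficient of $t^d$. Since $\mu$ is not a corner, two of the sides avoid it. By Lemma~\ref{lem:density}(a), the support of $w'$ contains both corners of such a side or neither. It avoids the origin, so it avoids all three corners. Then $\mu$ cannot lie on the third side either, and so all support points of $w'$ are interior.

Let $w'$ have size $e$ and $N$ support points. They lie in an interior triangle of size $e$, and $N-1$ of them belong to $S$. Lemma~\ref{lem:density}(b) gives $e\ge2N-4$, which contradicts Proposition~\ref{prop:size}.
\end{proof}

\section{From one coin to several coins}\label{sec:many}

In this section and the next, we fix a coin model $\M\subseteq\Delta_n$ with $r$ coins and put $c=n-r$. For a nonempty set $K$ of coins, let
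\[
V_K=\operatorname{span}\Bigl(\{1\}\cup\Bigl\{\prod_{k\in K}m_{\nu k}\Bigm|0\le\nu\le n\Bigr\}\Bigr),\qquad n_K=\dim V_K-1,\qquad \ex(K)=n_K-\#K.
\]
We call $\ex(K)$ the \emph{excess} of $K$. For $K=\{k\}$ we write $V_k$ and $n_k$. Note that $n_k\ge1$.

\subsection{Sharing the states}

\begin{proposition}\label{prop:share}
If $K_1,\dots,K_s$ is a partition of the set of coins, then $\sum_h\ex(K_h)\le c$.
\end{proposition}
\begin{proof}
The polynomials $1,p_0,\dots,p_n$ are product tensors in $V_{K_1}\otimes\dots\otimes V_{K_s}$, and they span a space of dimension at most $n+1$. If they were not connected, the relation $\sum_\nu p_\nu-1=0$ would break into two vanishing subsums. One of these would be a nonempty sum of some $p_\nu$, which is positive on $(0,1)^r$. So they are connected, and Theorem~\ref{thm:LoP} gives $\sum_hn_{K_h}\le n$. Now subtract $r$.
\end{proof}

\begin{proposition}\label{prop:onecoin}
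Every coin satisfies $d_k\le2n_k-1$. In case of equality there is a sharp curve $q_k=(q_{k0},\dots,q_{kn_k})$ in the variable $t_k$ whose coordinates form a basis of $V_k$. Up to scalars, they are exactly the nonconstant monomials among the $m_{\nu k}$.
\end{proposition}
\begin{proof}
Let $A$ be the set of nonconstant monomials among the $m_{\nu k}$. The vectors $x\in\RR_{\ge0}^A$ with $\sum_{m\in A}x_mm=1$ form a polytope. It contains a strictly positive vector: in $\sum_\nu p_\nu=1$, set the other parameters to $1/2$, move the constants to the right, and rescale. So some vertex is nonzero at a monomial of degree $d_k$. The support of a vertex is linearly independent, so it has $n'+1\le n_k+1$ elements. Proposition~\ref{prop:size} gives $d_k\le2n'-1\le2n_k-1$.

In case of equality, the vertex defines a sharp curve whose coordinates are a basis of $V_k$. By Proposition~\ref{prop:rigid}, its support is all of $A$.
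\end{proof}

Combining Lemma~\ref{lem:mle} with these two propositions, we obtain the first bound of Theorem~\ref{thm:main}:
\begin{equation}\label{eq:first}
\deg(\Phi_\M)\le\sum_kd_k\le\sum_k(2n_k-1)\le2c+r.
\end{equation}

\subsection{The Nesting Criterion}

Call the coin $k$ \emph{sharp} if $d_k=2n_k-1$. Linear coins are sharp, with $n_k=1$. For a sharp coin put
\[
C_{ka}=\{\nu\mid m_{\nu k}\text{ is a scalar multiple of }q_{ka}\},\qquad C_k=C_{k0}\cup\dots\cup C_{kn_k}.
\]
By Proposition~\ref{prop:onecoin}, the sets $C_{ka}$ are nonempty and disjoint, and $m_{\nu k}=1$ for $\nu\notin C_k$.

\begin{definition}
Two distinct sharp coins $k,l$ are \emph{nested} if $C_k\cap C_l=\emptyset$, or $C_l\subseteq C_{ka}$ for some $a$, or $C_k\subseteq C_{lb}$ for some $b$. Otherwise they \emph{cross}.
\end{definition}

\begin{proposition}[Nesting Criterion]\label{prop:nest}
If the sharp coins $k,l$ cross, then $\ex(\{k,l\})\ge n_k+n_l-1$.
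\end{proposition}
\begin{proof}
We have to show that $V=V_{\{k,l\}}$ has dimension at least $n_k+n_l+2$. Use the basis $q_{ka}q_{lb}$ to identify $V_k\otimes V_l$ with the space of $(n_k+1)\times(n_l+1)$ matrices. Then $q_{ka}$ is a row of ones, $q_{lb}$ is a column of ones, and $1$ is the all-ones matrix.

Set the other parameters to $1/2$ in $\sum_\nu p_\nu=1$ and move the constants to the right. This gives
\[
\sum_{a,b}\gamma_{ab}q_{ka}q_{lb}+\sum_a\alpha_aq_{ka}+\sum_b\beta_bq_{lb}=\kappa,
\]
that is, $\gamma_{ab}+\alpha_a+\beta_b=\kappa$ for all $a,b$. The numbers $\gamma_{ab}$, $\alpha_a$, $\beta_b$ are nonnegative. They are positive exactly when $C_{ka}\cap C_{lb}$, $C_{ka}\setminus C_l$, $C_{lb}\setminus C_k$, respectively, are nonempty, and then the corresponding matrix lies in $V$.

If all $\gamma_{ab}$ are positive, then $\dim V=(n_k+1)(n_l+1)$ and we are done. Otherwise $\gamma$ vanishes exactly on $A\times B$, where $A$ and $B$ are the sets on which $\alpha$ and $\beta$ are largest. As $C_k\cap C_l\ne\emptyset$, we may assume by symmetry that some index $a_0$ is missing from $A$.

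If an index is also missing from $B$, then $V$ contains the $n_k+n_l+1$ matrix units of one row and one column. The all-ones matrix is independent of them, and we are done.

Suppose that $B$ contains all indices. For $a\in A$ the nonempty set $C_{ka}$ misses $C_l$, so $\alpha_a>0$. Thus $V$ contains every row of ones and all matrix units of row $a_0$. These span the space $U$ of matrices that are constant on each row $a\ne a_0$, and $\dim U=n_k+n_l+1$. Since $C_l\not\subseteq C_{ka_0}$, some $\beta_b$ is positive or some $\gamma_{ab}$ with $a\ne a_0$ is positive. In both cases $V$ contains a matrix outside $U$.
\end{proof}

\begin{example}[Example~\ref{ex:cycle} continued]
The three coins of $\M_\circ$ are linear, and any two of them cross. So each pair has excess one, which is all that the codimension allows.
\end{example}

\section{The upper bound}\label{sec:upper}

In this section we count the cancellations in~\eqref{eq:mle} that come from nested coins.

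\subsection{Cells}
Let $T$ be a set of pairwise nested sharp coins. Its \emph{cells} are the set $\{0,\dots,n\}$ and the sets $C_{ka}$ with $k\in T$. By nestedness, the cells are distinct and any two of them are disjoint or comparable. Moreover, a cell that properly contains $C_{ka}$ contains $C_k$.

A state $\nu$ is a \emph{child} of the smallest cell containing $\nu$. A coin $k\in T$ is a \emph{child} of the smallest cell containing $C_k$. Let $s(P)$ be the number of children of the cell $P$.

\begin{lemma}\label{lem:cells}
Every cell $P$ has a child. If $s(P)=1$, then $P=\{\nu\}$ or $P=C_k$, where $\nu$ or $k$ is the child. Furthermore,
\[
\sum_P\bigl(s(P)-1\bigr)=n-\sum_{k\in T}n_k.
\]
\end{lemma}
\begin{proof}
If $\nu\in P$ is not a child of $P$, then there is a largest cell $C_{ka}\subsetneq P$ containing $\nu$, and $k$ is a child of $P$. So $P$ is the union of the sets $\{\nu\}$ and $C_k$ given by its children. This proves the first two claims. For the third, there are $n+1+\#T$ children in total and $1+\sum_{k\in T}(n_k+1)$ cells.
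\end{proof}

\subsection{Counting denominators}

\begin{proposition}\label{prop:upper}
We have $\deg(\Phi_\M)\le D(c,r)$.
\end{proposition}
\begin{proof}
Choose a maximal collection of disjoint crossing pairs of sharp coins. Let $Z$ consist of the coins in these pairs and the coins that are not sharp. Let $T$ be the set of remaining coins, which are sharp and pairwise nested. Let $T'\subseteq T$ be the set of those that are not linear.

Call a linear coin $l\in T$ \emph{absorbed} if it is the only child of a cell $C_{ka}$ with $k$ linear. Then $C_l=C_{ka}$, so $N_l$ equals $I_k$ or $J_k$. In each coordinate of~\eqref{eq:mle} in which $l$ contributes the denominator $N_l$, the coin $k$ contributes the same form to the numerator. Distinct absorbed coins belong to distinct cells. Hence the product of the $N_k^{d_k}$ over the coins that are not absorbed is a common denominator of $\Phi_\M$.

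A linear coin in $T$ that is not absorbed is of one of two kinds. It may be the only child of $\{0,\dots,n\}$ or of a cell $C_{ka}$ with $k\in T'$. There are at most $1+\sum_{T'}(n_k+1)$ such coins. Otherwise it is a child of a cell $P$ with $s(P)\ge2$. By Lemma~\ref{lem:cells}, the number of these is at most
\[
2\sum_P\bigl(s(P)-1\bigr)=2\Bigl(c+\#Z-\sum_{k\in T'}(n_k-1)\Bigr).
\]
Adding the degrees of the coins in $Z$ and $T'$, we find
\begin{equation}\label{eq:second}
\deg(\Phi_\M)\le1+2c+\tau,\qquad\text{where }\ \tau=\sum_{k\in Z}(d_k+2)+\sum_{k\in T'}(n_k+2).
\end{equation}
On the other hand, Lemma~\ref{lem:mle} gives
\begin{equation}\label{eq:plain}
\deg(\Phi_\M)\le r+\sigma,\qquad\text{where }\ \sigma=\sum_{k=1}^r(d_k-1)\ge0.
\end{equation}

Partition the coins into the chosen pairs and singletons. The contribution of a part $K$ to $\sigma+\tau$ is at most $6\ex(K)$, as the four cases show.
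\begin{enumerate}
\item A linear coin in $T$ contributes $0$.
\item A coin in $T'$ has $n_k\ge2$ and contributes $3n_k\le6(n_k-1)$.
\item A coin that is not sharp has $1\le d_k\le2(n_k-1)$ and contributes $2d_k+1<6(n_k-1)$.
\item A chosen pair contributes $4(n_k+n_l)-2\le6(n_k+n_l-1)$, and the Nesting Criterion applies.
\end{enumerate}
Proposition~\ref{prop:share} now gives $\sigma+\tau\le6c$. So~\eqref{eq:second} yields $\deg(\Phi_\M)\le8c+1$, and the sum of~\eqref{eq:second} and~\eqref{eq:plain} yields
\begin{equation}\label{eq:middle}
2\deg(\Phi_\M)\le8c+r+1.
\end{equation}

If $r\equiv1\pmod4$, this is the middle bound of Theorem~\ref{thm:main}. Suppose that~\eqref{eq:middle} is an equality. Then case (c) does not occur, so all $d_k$ are odd and $\sigma$ is even. Also~\eqref{eq:plain} is an equality, so $r+2\sigma=8c+1$ and $r\equiv1\pmod4$. For all other $r$ we therefore have
\[
\deg(\Phi_\M)\le4c+\lfloor r/2\rfloor=4c+\lfloor r/4\rfloor+\lceil r/4\rceil.
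\]
The remaining bound is~\eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variety}]
Let $X$ be the Zariski closure of $\M$ in the complex hyperplane $\sum_\nu p_\nu=1$. Write $\Phi_\M=(F_\nu/G)_\nu$ with forms of degree $d=\deg(\Phi_\M)$. The restriction of $\Phi_\M$ to a general $r$-dimensional affine subspace dominates $X$, so $\deg X\le d^r$ by B\'ezout's theorem. Since $\Phi_\M$ is a retraction onto $X$, the equations $F_\nu(p)=p_\nu G(p)$ define $X$ outside $\{G=0\}$, and $G$ does not vanish on $X$. So $X$ is a component of codimension $c$ of a set defined by equations of degree at most $d+1$. This gives $\deg X\le(d+1)^c$. Now apply Proposition~\ref{prop:upper}.
\end{proof}

\section{Trees of models}\label{sec:trees}

In this section we show that $D(c,r)$ is always attained, and we prove Theorem~\ref{thm:equality}. The construction imitates staged trees.

\begin{definition}\label{def:tree}
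Take a rooted tree in which every inner vertex carries a coin model, called a \emph{block}. Different blocks have disjoint sets of coins, and the edges leading down from a vertex are labelled bijectively by the coordinates of its block. Assign to each leaf the product of the labels on its path from the root. The resulting coin model is a \emph{tree} of the given blocks.
\end{definition}

The dimension and the codimension of a tree are the sums of those of its blocks. Its forms $I_k,J_k,N_k$ arise from those of the blocks by replacing the variable of each edge with the sum of the $u_\nu$ below that edge.

Call a block \emph{clean} if each of the forms $I_k,J_k,N_k$ involves at least two variables, and no $N_k$ is proportional to $u_+$ or to another of these forms. The model $\M_\circ$ is clean by Example~\ref{ex:cycle}. Every sharp curve other than the line has an interior support point by Lemma~\ref{lem:density}(a), so it is clean as well.

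\begin{lemma}\label{lem:clean}
Let $\M$ be a tree of clean blocks and lines in which no two lines are adjacent. Then $\deg(\Phi_\M)=\sum_kd_k$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mle}, it suffices to show that no $N_k$ is proportional to another of the $3r$ forms. This holds within each block. Suppose that forms of two different blocks $v,v'$ are proportional. They share a variable, so we may assume that $v'$ lies below an edge $e$ of $v$. The form of $v$ has constant coefficients on the leaves below each edge of $v$. It is therefore a multiple of the variable of $e$. So $v$ is a line and its form is not an $N_k$. The form of $v'$ involves all leaves below $e$ with equal coefficients. So $v'$ is adjacent to $v$, hence clean, and its form is not an $N_k$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from Propositions~\ref{prop:normal} and~\ref{prop:upper}. It remains to find, for each $(c,r)$, a model that attains one of the three terms of $D(c,r)$. For $c=0$ take the full simplex. For $1\le r\le c$ take a tree of $r$ sharp curves in simplices $\Delta_{n_k}$ with $n_k\ge2$ and $\sum_kn_k=c+r$. By Lemma~\ref{lem:clean} it attains $2c+r$.

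Now let $r\ge c\ge1$. For $0\le s\le c$, take a tree of $s$ copies of $\M_\circ$ and $c-s$ cubics. It has $5s+3(c-s)$ edges. A line can be inserted into each edge and above the root: one of its two edges leads to what was there before, and the other to a new leaf. Inserting lines at $j$ of these places, where $0\le j\le3c+2s+1$, gives a model of codimension $c$ with
\[
\dim\M=c+2s+j,\qquad\deg(\Phi_\M)=3c+j,
\]
again by Lemma~\ref{lem:clean}. For $s=0$ this attains $2c+r$ whenever $c\le r\le4c+1$. For $m=c+s$, the two largest values of $j$ give
\[
(\dim\M,\ \deg(\Phi_\M))=(4m,\ 4c+2m)\quad\text{and}\quad(4m+1,\ 4c+2m+1).
\]
These attain the middle term for $c\le m\le2c$.

Finally, attaching a line at a leaf raises the dimension by one and preserves the codimension. It does not lower $\deg(\Phi_\M)$, since the two new coordinates of the estimator add up to the old one. This covers $r=4m+2$ and $r=4m+3$. Starting from $m=2c$, it also attains $8c+1$ for all $r\ge8c+1$.
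\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
A tree as in the statement has $\deg(\Phi_\M)=\sum_k(2n_k-1)=2n-r$ by Lemma~\ref{lem:clean}.

Conversely, suppose that equality holds throughout~\eqref{eq:first}. Then all coins are sharp and $\sum_k(n_k-1)=c$. By the Nesting Criterion, a crossing pair would violate Proposition~\ref{prop:share}. So Lemma~\ref{lem:cells} applies to the set of all coins, and every cell has exactly one child. Thus $\{0,\dots,n\}=C_k$ for some $k$, and each $C_{ka}$ is a single state or a set $C_l$. This defines a tree with blocks $q_k$ whose leaves are the states. Each $p_\nu$ is a scalar multiple of the product of the labels on the path to $\nu$. These products sum to one, and they are linearly independent because the coordinates of each $q_k$ are. So all the scalars are one. If two lines were adjacent, the lower one would be absorbed, and the first inequality in~\eqref{eq:first} would be strict.
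\end{proof}

\section{Examples and Discussion}\label{sec:discussion}

Example~\ref{ex:cycle} comes from a well-known partition of $\{0,1\}^3$ into five subcubes. Any partition of $\{0,1\}^r$ into subcubes that uses every coordinate defines a model with linear coins. Here the inequality $r\le n$ is a case of Tarsi's lemma~\cite{AL}. Kullmann and Zhao~\cite{KZ} conjectured that, in the situation of the next corollary, $r$ is bounded in terms of $\delta$. The count of cells gives such a bound, although not their conjectured value $4\delta-5$.

\begin{corollary}
Let $r\ge1$ and let $\{0,1\}^r$ be partitioned into $r+\delta$ subcubes. Suppose that each of the $2r$ facets contains at least two of the subcubes. Then $r\le5\delta-6$.
\end{corollary}
\begin{proof}
The associated coin model has codimension $c=\delta-1$. Choose $Z$ and $T$ as in the proof of Proposition~\ref{prop:upper}. Propositions~\ref{prop:share} and~\ref{prop:nest} give $\#Z\le2c$. At least $\#T+1$ of the $2\#T+1$ cells have only states as children, and every cell contains at least two states. By Lemma~\ref{lem:cells} we get $\#T+1\le n-\#T=c+\#Z$. Hence $r=\#T+\#Z\le5c-1$.
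\end{proof}

Next we turn to models that are not split. One might hope that Theorem~\ref{thm:main} holds for every model with a rational estimator. This is false.

\begin{example}\label{ex:cayley}
Put $A=2u_0+u_3$, $B=2u_1+u_3$ and $C=2u_2+u_3$. The functions
\[
\frac{A^2}{(A+B)(A+C)},\quad\frac{B^2}{(A+B)(B+C)},\quad\frac{C^2}{(A+C)(B+C)},\quad\frac{2ABC}{(A+B)(A+C)(B+C)}
\]
are positive for positive $u$ and sum to one. They form the Horn map with rows $A$, $B$, $C$, $-(A+B)/2$, $-(A+C)/2$ and $-(B+C)/2$. By \cite[Theorem~1]{DMS} this map is the ML estimator of its image, the surface $p_3^2=4p_0p_1p_2$ in $\Delta_3$. Use this surface as a block, with a line above it and a line below each of its four edges. The likelihood factors over the blocks, so the resulting model has a rational estimator. The five lines contribute five new denominators, and nothing cancels. We get $c=1$, $r=7$ and $\deg(\Phi_\M)=8$, whereas $D(1,7)=7$.
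\end{example}

This example violates only the rounding in the middle term, which suggests the following.

\begin{conjecture}
Every discrete model with a rational ML estimator, of dimension $r\ge1$ and codimension $c$, satisfies
\[
\deg(\Phi_\M)\le\min\{2c+r,\ 4c+(r+1)/2,\ 8c+1\}.
\]
\end{conjecture}

We have not proved this, even for $r=1$. For instance, the quartic curve in $\Delta_3$ that \cite[Section~2]{DMS} derives from the discriminant of a cubic has a rational estimator with two distinct linear factors in its denominator. By Lemma~\ref{lem:mle} it is not a coin model, so it lies outside the parametrized class treated in~\cite{ANO,BM} and here. Proposition~\ref{prop:share} uses only positivity and the product structure. What is missing for such curves is a replacement for Proposition~\ref{prop:size}. We also do not know the optimal form of Corollary~\ref{cor:variety} for $r\ge2$.

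\begin{thebibliography}{99}
\bibitem{AL} R.~Aharoni and N.~Linial, \emph{Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas}, J. Combin. Theory Ser. A 43 (1986).
\bibitem{ANO} C.~Am\'endola, V.~D.~Nguyen and J.~Oldekop, \emph{One-dimensional discrete models of maximum likelihood degree one}, arXiv:2507.18686.
\bibitem{Ave} M.~Avenda\~no, \emph{The number of roots of a lacunary bivariate polynomial on a line}, J. Symbolic Comput. 44 (2009).
\bibitem{BM} A.~Bik and O.~Marigliano, \emph{Classifying one-dimensional discrete models with maximum likelihood degree one}, arXiv:2205.09547.
\bibitem{Bry} T.~Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans. Amer. Math. Soc. 154 (1971).
\bibitem{CHKS} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006).
\bibitem{DKR} J.~P.~D'Angelo, \v{S}.~Kos and E.~Riehl, \emph{A sharp bound for the degree of proper monomial mappings between balls}, J. Geom. Anal. 13 (2003).
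\bibitem{DMS} E.~Duarte, O.~Marigliano and B.~Sturmfels, \emph{Discrete statistical models with rational maximum likelihood estimator}, Bernoulli 27 (2021).
\bibitem{Huh} J.~Huh, \emph{Varieties with maximum likelihood degree one}, J. Algebr. Stat. 5 (2014).
\bibitem{KZ} O.~Kullmann and X.~Zhao, \emph{Unsatisfiable hitting clause-sets with three more clauses than variables}, preprint, 2016.
\bibitem{LL} J.~Lebl and D.~Lichtblau, \emph{Uniqueness of certain polynomials constant on a line}, arXiv:0808.0284.
\bibitem{LP1} J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps of hyperquadrics}, Mosc. Math. J. 11 (2011).
\bibitem{LP2} J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps of spheres}, Illinois J. Math. 56 (2012).
\bibitem{LoP} B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma 11 (2023); numbering as in arXiv:2103.15633.
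\bibitem{Zas} T.~Zaslavsky, \emph{Facing up to arrangements: face-count formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. 154 (1975).
\end{thebibliography}

\end{document}
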